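\documentclass[a4paper, 11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\Spec{\operatorname{Spec}}
\def\trop{\operatorname{trop}}
\def\val{\operatorname{val}}
\def\bbA{\mathbb A}
\def\bbG{\mathbb G}
\def\bbK{\mathbb K}
\def\bbP{\mathbb P}
\def\bbQ{\mathbb Q}
\def\cO{\mathcal O}
\def\oY{\overline{Y}}
\def\tA{\widetilde{A}}
\def\tV{\widetilde{V}}
\def\tW{\widetilde{W}}
\def\tZ{\widetilde{Z}}
\def\tD{\widetilde{\Delta}}
\def\ta{\tilde{a}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{On Sch\"on Open Subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Luxton and Qu, conjectured by Tevelev, that every variety in characteristic 0 has a very affine open subvariety which is sch\"on in its intrinsic torus. The proof embeds a normal crossing compactification into a sum of line bundles over a product of projective spaces. We also give a short proof of their second theorem, that every fan structure on the tropicalization of a sch\"on variety is sch\"on.
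\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A subvariety $Y$ of a torus $T$ can be compactified by taking its closure $\oY$ in a toric variety $X(\Delta)$. Tevelev \cite{Tev07} singled out the closures whose singularities are no worse than those of the ambient space. He calls $\oY$ a \emph{sch\"on compactification} if it is proper and the structure map
$$T\times\oY\rightarrow X(\Delta),\qquad (t,y)\mapsto ty,$$
is smooth and surjective. If such a compactification exists, $Y$ is \emph{sch\"on in $T$}. A very affine variety is \emph{sch\"on} if it is sch\"on in its intrinsic torus. Tevelev conjectured that every variety becomes sch\"on after shrinking, and Luxton and Qu proved this in characteristic 0.

\begin{Theorem}[\cite{LQ11}, 1.4]\label{main1}
Every variety over an algebraically closed field of characteristic 0 has a nonempty open subvariety which is very affine and sch\"on.
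\end{Theorem}

Their proof starts from a compactification with simple normal crossing (s.n.c.) boundary, adds many general divisors, and builds a toric variety around the result, one chart for each stratum. For this they verify that the star of every stratum is affine with coordinate ring generated by monomials, that every cone is unimodular, and that any two cones meet in a common face. The same method is used in \cite{Tev14}, and we know of no other in the literature.

Our purpose is to show that these verifications can be avoided, because a suitable toric variety can be written down in advance. The line bundle of each boundary component extends to a product of projective spaces. The total space of the sum of these extensions is toric, and the equations of the boundary components embed $\oY$ in it. For general coordinates the embedding is transversal to the toric boundary, hence sch\"on. This already proves the conjecture in some torus. To pass to the intrinsic torus we replace the fan by the graph of a piecewise linear map. Apart from elementary toric geometry, the inputs are the theorems of Hironaka and Bertini, which \cite{LQ11} uses as well.

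We also reprove the second main result of Luxton and Qu, which holds in any characteristic.

\begin{Theorem}[\cite{LQ11}, 1.5]\label{main2}
Let $Y$ be sch\"on in $T$. Then the closure of $Y$ in $X(\Delta)$ is a sch\"on compactification whenever $|\Delta|=\trop(Y)$.
\end{Theorem}

The original proof determines the inverse image of $\oY$ under a refinement of $\Delta$, using invariance of strata under subtori, and then applies the theorem on formal functions. We replace both steps by showing that a certain finite map has degree one. The versions of the two theorems over a discrete valuation ring, also given in \cite{LQ11}, are not treated here.

Section 2 fixes notation and states the results we quote. Theorem \ref{main1} is proved in section 3. Section 4, which is independent of section 3, contains the proof of Theorem \ref{main2}.

\section{Preliminaries}

We work over an algebraically closed field $k$. Varieties are integral and separated, points are closed, and fibres are scheme-theoretic.

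\subsection{Toric Varieties}
Let $T=\Spec k[M]$ and let $N$ be the lattice dual to $M$. For a cone $\sigma$ of a fan $\Delta$ in $N_{\bbQ}$, we write $X_\sigma$, $O_\sigma$ and $V_\sigma$ for the affine chart, the orbit and the orbit closure in $X(\Delta)$. The \emph{boundary divisors} of $X(\Delta)$ are the $V_\rho$ with $\rho$ a ray. If $v_\rho$ is the primitive generator of $\rho$, a character $m\in M$ has order $\langle m,v_\rho\rangle$ along $V_\rho$.

Let $B$ be a product of projective spaces with chosen homogeneous coordinates. The total space of a direct sum of $r$ line bundles on $B$ is a smooth toric variety (\cite{CLS11}, \S7.3): over the standard charts of $B$ it is glued from affine spaces by monomial transition maps. Its boundary divisors are the inverse images of the coordinate hyperplanes, together with the $r$ divisors on which one component of the vector vanishes.

\subsection{The Intrinsic Torus}
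A variety $U$ is \emph{very affine} if it is a closed subvariety of some torus. Fix a point of $U$, and let $M'$ be the group of units on $U$ with value 1 at this point. Then $M'\cong\cO^*(U)/k^*$ is a lattice, and $U$ is a closed subvariety of its \emph{intrinsic torus} $\Spec k[M']$. A change of base point changes this embedding by a translation (\cite{Tev07}, \S3).

\subsection{Resolution and General Hyperplanes}
We use two classical theorems in the following form.

\begin{Theorem}[Hironaka \cite{Hir64}]\label{hironaka}
In characteristic 0, every smooth affine variety is the complement of an s.n.c.\ divisor in a smooth projective variety.
\end{Theorem}

\begin{Theorem}[Bertini; \cite{Har77}, II.8.18 and III.7.9.1]\label{bertini}
A general hyperplane meets a given smooth closed subvariety $Z\subset\bbP^n$ transversally. The intersection is irreducible if $\dim Z\geq2$.
\end{Theorem}

\subsection{Tropicalization}
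This subsection is needed only for Theorem \ref{main2}. Let $\bbK$ be an algebraic closure of $k((t))$. For a closed subvariety $Y\subset T$, the set $\trop(Y)$ is the image of $Y(\bbK)$ under the valuation map $T(\bbK)\rightarrow N_{\bbQ}$. We call a fan $\Delta$ \emph{sch\"on} if the closure of $Y$ in $X(\Delta)$ is a sch\"on compactification.

\begin{Theorem}\label{tropfacts}
Let $Y\subset T$ be a closed subvariety.
\begin{enumerate}
\item $\trop(Y)$ is the support of a fan of dimension $\dim Y$ \textup{(\cite{EKL06}, 2.2.5)}.
\item The closure of $Y$ in $X(\Delta)$ is proper if and only if $\trop(Y)\subset|\Delta|$ \textup{(\cite{Tev07}, 2.3)}.
\item A sch\"on fan has support $\trop(Y)$. Each of its refinements is sch\"on, the new structure map being the pullback of the old one \textup{(\cite{Tev07}, 2.5)}.
\end{enumerate}
\end{Theorem}

\section{Embeddings into Sums of Line Bundles}

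This section contains the proof of Theorem \ref{main1}. We observe that an embedding transversal to the toric boundary is sch\"on, construct such an embedding, and lift it to the intrinsic torus.

Some of the ingredients come from earlier work. Lemma \ref{transversal} is well known, compare \cite{Hac08}, 2.7. The case $D=0$ of Proposition \ref{embedding} is Hacking's observation that a general translate of a smooth subvariety of projective space is sch\"on (\cite{Hac08}, 2.9). The line bundles $L$ and $L(D_i)$ below are the ones chosen by Luxton and Qu. The cones in Lemma \ref{intrinsic} are those of geometric tropicalization \cite{HKT09}, which they also use. What we add is the vector bundle, and the resulting description of these cones as lifts of the cones of a known fan. For embeddings of general varieties into toric varieties see \cite{Wlo93}.

\begin{Definition}
Let $\oY$ be a smooth projective variety. A closed embedding of $\oY$ into a smooth toric variety is \emph{transversal} if, for every $y\in\oY$, local equations of the boundary divisors through $y$ have linearly independent differentials on $\oY$ at $y$.
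\end{Definition}

\begin{Lemma}\label{transversal}
If $\oY\subset X(\Sigma)$ is transversal, then $\oY\cap T$ is dense in $\oY$ and sch\"on in $T$.
\end{Lemma}

\begin{proof}
No boundary divisor contains $\oY$, so $\oY\cap T$ is dense. Let $\mu:T\times\oY\rightarrow X(\Sigma)$ be the structure map. A point $y\in\oY$ lies in the closed orbit $\{x_1=\dots=x_c=0\}$ of a chart $\bbA^c\times\bbG_m^d$. The image of $d\mu$ at $(1,y)$ contains the tangent space of this orbit and the tangent space of $\oY$. They span the tangent space of $X(\Sigma)$, since the $dx_i$ are independent on $\oY$. By equivariance $d\mu$ is surjective everywhere, so $\mu$ is smooth. Its image is therefore an open toric subvariety, in which $\oY$ is a sch\"on compactification.
\end{proof}

\begin{Proposition}\label{embedding}
Let $\oY$ be a smooth projective variety of positive dimension and $D$ an s.n.c.\ divisor on it. There is a transversal embedding $\oY\subset X(\Sigma)$ with $D\cap T=\emptyset$. If $\dim\oY\geq2$, it can be chosen so that every boundary divisor meets $\oY$ in an irreducible divisor.
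\end{Proposition}

\begin{proof}
Let $D_1,\dots,D_r$ be the components of $D$. Choose a line bundle $L$ such that $L,L(D_1),\dots,L(D_r)$ are very ample. They define an embedding
$$\oY\subset B=\bbP^{n_0}\times\bbP^{n_1}\times\dots\times\bbP^{n_r}.$$
Choose the coordinate hyperplanes of the factors one at a time and in general position. By Theorem \ref{bertini}, each is transversal to $\oY$ and to all intersections of the $D_i$ and the earlier hyperplane sections. So $D$ and these hyperplane sections add up to a reduced s.n.c.\ divisor, and the hyperplane sections are irreducible if $\dim\oY\geq2$.

Let $H_i$ be the pullback to $B$ of $\cO_{\bbP^{n_i}}(1)$, and let $X(\Sigma)$ be the total space of
$$\bigoplus_{i=1}^r H_i\otimes H_0^{-1}.$$
The $i$-th summand restricts to $\cO_{\oY}(D_i)$, which has a section $s_i$ with divisor $D_i$. The section $(s_1,\dots,s_r)$ is a closed embedding $\oY\rightarrow X(\Sigma)$. The boundary divisors of $X(\Sigma)$ pull back precisely to $D_1,\dots,D_r$ and the chosen hyperplane sections, and all the assertions follow.
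\end{proof}

\begin{Lemma}\label{intrinsic}
Let $\oY\subset X(\Sigma)$ be transversal. Assume that $\oY$ is a curve, or that every boundary divisor meets $\oY$ in an irreducible divisor. Then $U=\oY\cap T$ is sch\"on in its intrinsic torus.
\end{Lemma}

\begin{proof}
After a translation we have $1\in U$. Use this base point to embed $U$ in its intrinsic torus $T'=\Spec k[M']$. Restriction of characters $M\rightarrow M'$ gives a homomorphism $T'\rightarrow T$ which is the identity on $U$, and a map $\pi:N'\rightarrow N$ of dual lattices. The order of vanishing along a component $F$ of $\oY\setminus U$ is an element $\val_F\in N'$. By transversality $F$ lies on exactly one boundary divisor $V_\rho$, and has multiplicity one in $V_\rho|_{\oY}$. Hence
\begin{equation}\label{lift}
\pi(\val_F)=v_\rho.
\end{equation}

If $\oY$ is a curve, let $\Delta$ be the fan consisting of $0$ and the rays through the $\val_F$. Otherwise $F\mapsto\rho$ is a bijection, so $v_\rho\mapsto\val_F$ extends to a map $\ell:|\Sigma|\rightarrow N'_{\bbQ}$ which is linear on each cone. By \eqref{lift}, $\pi\circ\ell$ is the identity. Thus $\ell$ is injective, and the cones $\ell(\sigma)$, $\sigma\in\Sigma$, form a fan $\Delta$. In both cases $\pi$ takes the generators $\val_F$ of any cone of $\Delta$ bijectively to the generators of a cone of $\Sigma$. These are part of a basis of $N$, so the former are part of a basis of $N'$. Hence $X(\Delta)$ is smooth, and it maps to $X(\Sigma)$.

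For $y\in\oY$, the $\val_F$ with $y\in F$ span a cone $\tau\in\Delta$. A character in $\tau^\vee\cap M'$ has no pole through $y$, so it is regular at $y$. Therefore $U\rightarrow T'$ extends to a morphism $f:\oY\rightarrow X(\Delta)$, with $f(y)\in X_\tau$. Its composition with $X(\Delta)\rightarrow X(\Sigma)$ is the given embedding, so $f$ is a closed embedding. Choose characters in $M$ dual to the generators of $\pi(\tau)$. They are equations of the boundary divisors of $X_{\pi(\tau)}$ and, by \eqref{lift}, also of those of $X_\tau$. So $f$ is transversal because the given embedding is, and Lemma \ref{transversal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
A point is sch\"on, so let $Y$ be a variety of positive dimension. After shrinking, $Y$ is smooth and affine. Write $Y=\oY\setminus D$ as in Theorem \ref{hironaka}, and embed $\oY$ by Proposition \ref{embedding}. Then $\oY\cap T$ is a nonempty very affine open subvariety of $Y$, and it is sch\"on by Lemma \ref{intrinsic}.
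\end{proof}

\begin{Remark}
The characteristic enters only through Theorem \ref{hironaka}. Some form of resolution is unavoidable, as Tevelev pointed out when stating the conjecture: a unimodular refinement of a sch\"on fan yields a smooth proper model of $Y$.
\end{Remark}

\section{Fans on the Tropicalization of a Sch\"on Variety}

We turn to Theorem \ref{main2}; now $k$ has any characteristic. We shall compare one affine chart of $X(\Delta)$ with one chart of a sch\"on refinement, by means of the following lemma. It is in the spirit of the classical criterion for flatness of an equidimensional map with reduced fibres over a normal base (\cite{EGA}, 14.4.4 and 15.2.3), but its smoothness hypothesis concerns only a subscheme of the fibre. The device of adding functions to obtain an \'etale map is also used in \cite{LQ11}, \S4.

\begin{Lemma}\label{degreeone}
Let $Z\rightarrow A$ be a morphism of affine varieties with $A$ normal, and let $e=\dim Z-\dim A$. Let $\tA\rightarrow A$ be a morphism of varieties sending $\ta$ to $a$. Let $\tZ\subset Z\times_A\tA$ be a closed subscheme which equals $Z\times_A\tA$ over a dense open subset of $\tA$. If $\dim Z_a\leq e$ and $\tZ_{\ta}$ is smooth, then $Z\rightarrow A$ is smooth at every point of $Z_a$.
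\end{Lemma}

\begin{proof}
Let $z\in Z_a$. Embed $Z$ in an affine space with origin $z$, and let $g=(g_1,\dots,g_e)$ be general linear forms. Then $z$ is isolated in $Z_a\cap\{g=0\}$. Since $\tZ_{\ta}\subset Z_a$ is smooth of dimension at most $e$, the scheme $\tZ_{\ta}\cap\{g=0\}$ has length at most one at $z$. It suffices to show that the map $h:Z\rightarrow A\times\bbA^e$ defined by $g$ is \'etale at $z$.

As $h$ is quasi-finite at $z$, there are a connected affine \'etale neighbourhood $(W,w)$ of $(a,0)$ and an open subscheme $V\subset Z\times_{A\times\bbA^e}W$, finite over $W$, whose only point over $w$ is $(z,w)$ (\cite{EGA}, 18.12.1). Here $W$ is a normal variety. Being \'etale over $Z$, the scheme $V$ is reduced of pure dimension $\dim W$, so each of its components dominates $W$.

Put $\tW=W\times_A\tA$ and $\tV=V\times_Z\tZ$. Then $\tV$ is closed in $V\times_W\tW$, hence finite over $\tW$. It equals $V\times_W\tW$ over an open subset of $\tW$, which is dense because $\tW\rightarrow\tA$ is smooth. By the choice of $g$, the fibre of $\tV$ over $(w,\ta)$ has length at most one. By Nakayama's lemma so do all nearby fibres. Hence some fibre of $V\rightarrow W$ has length at most one, and so does the generic fibre. Thus $V$ is a variety, finite and birational over the normal variety $W$. It follows that $V\cong W$, so $h$ is \'etale at $z$.
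\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $n=\dim Y$, and let $\oY$ be the closure of $Y$ in $X(\Delta)$, with structure map $\mu$. By Theorem \ref{tropfacts}, $\oY$ is proper, and a common refinement $\tD$ of $\Delta$ and a sch\"on fan is sch\"on. The structure map for $\tD$, followed by $X(\tD)\rightarrow X(\Delta)$, is surjective and factors through $\mu$. So $\mu$ is surjective. It remains to prove that $\mu$ is smooth along $T\times(\oY\cap O_\sigma)$ for each $\sigma\in\Delta$.

Let $c=\dim\sigma$, and choose a $c$-dimensional cone $\tau\in\tD$ inside $\sigma$. Write $T=T_\sigma\times O$, where $T_\sigma$ is the subtorus corresponding to the span of $\sigma$. Then
$$X_\sigma=A\times O,\qquad X_\tau=\tA\times O,$$
where $A$ and $\tA$ are affine toric varieties of $T_\sigma$ with fixed points $a$ and $\ta$. The toric map $\tA\rightarrow A$ sends $\ta$ to $a$. Let $Z$ and $\tZ$ be the closures of $Y$ in these two charts. Then $\tZ\subset Z\times_A\tA$, with equality over $T_\sigma$. We check the two remaining hypotheses of Lemma \ref{degreeone}.

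The fibre over $(\ta,1)$ of the structure map for $\tD$ is isomorphic to $T_\sigma\times\tZ_{\ta}$, so $\tZ_{\ta}$ is smooth. For the dimension bound we argue as in \cite{Hac08}, 2.4. Let $C$ be a reduced component of $Z_a=\oY\cap O_\sigma$. Its closure in $V_\sigma$ is proper, and the cones in the fan of $V_\sigma$ have dimension at most $n-c$. Parts (1) and (2) of Theorem \ref{tropfacts} give $\dim C\leq n-c$.

Hence $Z\rightarrow A$ is smooth along $Z_a$. On $T\times Z=T_\sigma\times O\times Z$ we have
$$\mu(t,u,(x,o))=(tx,uo).$$
After the change of variable $u\mapsto uo$, this is the product of the identity of $O$ with the composition $T_\sigma\times Z\rightarrow T_\sigma\times A\rightarrow A$. The last arrow is the torus action, which is smooth. So $\mu$ is smooth along $T\times Z_a$.
\end{proof}

\end{document}
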